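\documentclass[12pt, leqno]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\B}{{\mathcal B}}
\def\ord{\operatorname{ord}}
\def\diag{\operatorname{diag}}

\title{Higher order resonant states and the Ruelle zeta function at zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\noindent{\bf Abstract.} The Ruelle zeta function of a contact Anosov flow
on a closed $3$-manifold vanishes at zero to an order fixed by the first
Betti number. We show that for volume-preserving Anosov flows this order
has no upper bound depending on the manifold. Among the time changes of the
geodesic flow of one hyperbolic surface of genus $g$, every order
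$\ge 2g-2$ occurs, and the $2g$ Jordan blocks of the resonance at zero can
be given arbitrary sizes.

\section{Introduction}

The Ruelle zeta function of an Anosov vector field $X$ on a closed manifold
$M$ is the product
$$\zeta_X(s)=\prod_{\gamma}(1-e^{-s\ell(\gamma)})$$
over the primitive closed orbits, where $\ell(\gamma)$ is the period. It
continues meromorphically to $\mathbb C$ (\cite{GLP}, \cite{DZ1}). Since
the work of Fried (\cite{F}), a basic problem has been to decide how much
of its behaviour at $s=0$ is dictated by the topology of $M$. In dimension
three, Dyatlov and Zworski (\cite{DZ2}) proved that the order of vanishing
is $b_1(M)-2$ for contact flows with orientable stable and unstable
bundles. Ceki\'c and Paternain determined the resonant states at zero for
volume-preserving flows (\cite{CP1}) and for dissipative flows
(\cite{CP2}). In the first case the number of independent resonant
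$1$-forms differs from $b_1(M)$ by at most one. See \cite{DGRS} and
\cite{CDDP} for the twisted problem and for dimension five.

The order of vanishing, however, also counts the resonant states of higher
order, namely those annihilated by a power of the Lie derivative. It was
shown in \cite{CP1} that such states exist for some time change of the
geodesic flow of a hyperbolic surface. To our knowledge it has remained
open how long the resulting Jordan chains can be, and hence whether the
order of vanishing is at least bounded in terms of $M$.

In this paper we show that there is no such bound. Let $X$ be a contact
Anosov vector field with orientable stable and unstable bundles on a
$3$-manifold with $b_1(M)\ge1$. We prove that the orders of vanishing of
the smooth time changes of $X$ are exactly the integers $\ge b_1(M)-2$.
This is a case of Theorem \ref{orders}, which treats volume-preserving
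flows. For a hyperbolic surface we can prescribe the entire Jordan form, by
a reversible time change that is uniformly as close to the identity as we
wish (Theorem \ref{jordan}).

The states of higher order are governed by a finite matrix of power series,
whose coefficients are regularized iterated integrals of the time change
along the flow. We obtain it by the usual Grushin reduction (\cite{SZ}).
To control it, we delay by an amount of size $1/n$ the orbits that spend a
time between $n$ and $2n$ near a closed orbit. In the variable $z=ns$ the
terms that are nonlinear in the delay disappear as $n\to\infty$. What
remains is the Laplace transform of the delay multiplied by the periods of
the resonant states, and this can be prescribed. Weights depending on the
length of a passage near a periodic point were used by Gallavotti
(\cite{G}) and J\'ez\'equel (\cite{J}) to construct zeta functions with
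unusual properties for shifts and horseshoes.

\section{Higher order resonant states}

Let $M$ be a closed, connected, oriented $3$-manifold. Let $X$ be a smooth
Anosov vector field on $M$ that preserves a smooth volume form $\Omega$.
We write $\varphi_\tau$ for its flow, and we always assume that the stable
and unstable bundles $E_s$, $E_u$ are orientable. The form
$\omega=\iota_X\Omega$ is closed. If $\omega=d\lambda$, the number
$\int_M\lambda\wedge\omega$ is the {\it helicity} of $X$. We assume that
\begin{equation}
\text{either $\omega$ is not exact, or the helicity is not zero.}
\label{hyp}
\end{equation}
This holds for contact flows.

Let $E_u^*$ and $E_s^*$ be the annihilators in $T^*M$ of $\R X\oplus E_u$
and $\R X\oplus E_s$ respectively. For $r=0,1,2$, let $\D^r$ be the space
of real distributional $r$-forms $u$ with $\iota_Xu=0$ and with wave front
set in $E_u^*$. Define $\D^r_*$ in the same way with $E_s^*$. We abbreviate
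$\D=\D^1$ and $\D_*=\D^1_*$.

A subset of $\D^r$ is called {\it bounded} if it is bounded as a set of
distributions, and if each of the seminorms
$$\sup_{x\in\Lambda}|x|^N|\widehat{\vartheta u}(x)|$$
is bounded on it. Here $\vartheta$ is a cutoff function in a chart, and
$\Lambda$ is a closed cone that avoids $E_u^*\setminus0$ over the support of
$\vartheta$. A bounded sequence that converges as a sequence of
distributions converges in H\"ormander's sense (\cite{H}, Section 8.2).

Let $P$ be the Lie derivative along $X$, and let $\alpha$ be a smooth
$1$-form with $\alpha(X)=1$. The pairing
$$\langle u,u^*\rangle=\int_M\alpha\wedge u\wedge u^*,\qquad
u\in\D^r,\quad u^*\in\D^{2-r}_*,$$
is well defined and does not depend on $\alpha$. It is sequentially
continuous in $u$, and
$\langle Pu,u^*\rangle=-\langle u,Pu^*\rangle$.

A {\it resonant state of order $j$} is an element $u\in\D^r$ with
$P^ju=0$. We write $N^r\subset\D^r$ for the space of resonant states of all
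orders, and $N^r_*\subset\D^r_*$ for its analogue. We use the following
known facts.

\begin{thm}[\cite{FS}, \cite{GLP}, \cite{DZ1}; see \cite{DZ2}, Sections 2
and 3, and \cite{CP1}]
\label{known}
\leavevmode
\begin{enumerate}
\item[(i)] The spaces $N^r$ are finite dimensional, and
$$\ord_{s=0}\zeta_X=\dim N^1-\dim N^0-\dim N^2.$$
\item[(ii)] The pairing between $N^r$ and $N_*^{2-r}$ is nondegenerate. The
operator $P$ is invertible on the annihilator of $N_*^{2-r}$ in $\D^r$, and
its inverse maps bounded sets to bounded sets.
\item[(iii)] The kernel of $P$ on $\D^0$ consists of the constants.
\end{enumerate}
The same holds for $-X$, that is, with $\D^r$ and $\D^r_*$ exchanged.
\end{thm}

The inverse in (ii) is the constant term of the resolvent $(P+s)^{-1}$ at
$s=0$. It is sequentially continuous on $\D^r$ by the description of its
wave front set (\cite{DZ1}, Proposition 3.3), and so it preserves bounded
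sets.

Set
$$V=\Big\{[\theta]\in H^1(M,\R):\int_M\theta\wedge\omega=0\Big\},
\qquad d=\dim V.$$
Thus $d=b_1(M)$ if $\omega$ is exact, and $d=b_1(M)-1$ otherwise. The
states of order one are described by the next lemma. We include its short
proof.

\begin{lem}[\cite{DZ2}, \cite{CP1}]
\label{first}
We have $\dim N^0=\dim N^2=1$. The kernels of $P$ on $\D$ and on $\D_*$
consist of closed forms, and $u\mapsto[u]$ maps each of them isomorphically
onto $V$.
\end{lem}

\begin{proof}
The equation $XF=1$ has no solution, since $\int_M(XF)\Omega=0$. Hence
$N^0=\R$. Multiplication by $\omega$ identifies $\D^0$ with $\D^2$ and
commutes with $P$, so $N^2=\R\omega$. The same holds for $-X$. By Theorem
\ref{known}(ii), the range of $X$ on $\D^0$ therefore consists of the
elements of mean zero.

Let $u\in\D$ satisfy $Pu=0$. Then $du\in N^2$, so $du=c\omega$. If $\omega$
is not exact, then $c=0$. If $\omega=d\lambda$, we note that
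$u\wedge\omega=0$, because this $3$-form is annihilated by $\iota_X$. Thus
$0=\int u\wedge d\lambda=c\int\lambda\wedge\omega$, and again $c=0$.

By Hodge theory and elliptic regularity, $u=\theta+dF$ with $\theta$ smooth
and closed and $F\in\D^0$. Given $\theta$, the condition $\iota_Xu=0$ reads
$XF=-\theta(X)$. It can be solved if and only if $[\theta]\in V$, and then
$F$ is unique up to a constant.
\end{proof}

We fix bases $u_1,\dots,u_d$ and $u_1^*,\dots,u_d^*$ of the two kernels
with $[u_i]=[u_i^*]$.

A {\it time change} of $X$ is a vector field $X/f$ with $f$ smooth and
positive. It is Anosov with orientable bundles, and it preserves $f\Omega$.
The form $\omega$ and the spaces $\D^r$ are unchanged, while $P$ is
replaced by $f^{-1}P$.

Let $Z\subset M$ be a union of finitely many disjoint, embedded, closed
solid tori. Every loop can be moved off $Z$, so the restriction
$H^1(M,\R)\to H^1(M\setminus Z,\R)$ is injective. Hence the $u_i$, and also
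the $u_i^*$, remain linearly independent on $M\setminus Z$. We can
therefore choose smooth $1$-forms $w_i,w_i^*$, annihilated by $\iota_X$ and
supported in $M\setminus Z$, such that
$$\langle w_i,u_j^*\rangle=\langle u_j,w_i^*\rangle=\delta_{ij}.$$
By Theorem \ref{known}(ii) and linear algebra on $N^1$, the range of $P$ on
$\D$ is the annihilator of $u_1^*,\dots,u_d^*$. So for $v\in\D$ and
$c\in\R^d$ the system
\begin{equation}
Pu=v+\sum_ie_iw_i,\qquad\langle u,w_i^*\rangle=c_i
\label{grushin0}
\end{equation}
has a unique solution $(u,e)\in\D\times\R^d$. It satisfies
$e_i=-\langle v,u_i^*\rangle$, and $u$ stays in a bounded set when $v$ and
$c$ do.

Solving \eqref{grushin0} order by order, we find for each $c\in\R^d$ unique
formal series $u\in\D[[s]]$ and $e\in\R^d[[s]]$ with
\begin{equation}
(P+sf)u=\sum_ie_iw_i,\qquad\langle u,w_i^*\rangle=c_i.
\label{grushin}
\end{equation}
We define a $d\times d$ matrix $E_f(s)$ over $\R[[s]]$ by $e=E_f(s)c$. Note
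that $E_f(0)=0$.

\begin{prop}
\label{reduction}
Let $k_1,\dots,k_d$ be the sizes of the Jordan blocks of $f^{-1}P$ on its
generalized kernel in $\D$. Then the Smith normal form of $E_f(s)$ is
$\diag(s^{k_1},\dots,s^{k_d})$, up to order. In particular,
$$\ord_{s=0}\zeta_{X/f}=\ord_{s=0}\det E_f(s)-2.$$
\end{prop}

\begin{proof}
A polynomial $u=\sum_{j<k}v_js^j$ satisfies $(P+sf)u\equiv0\bmod s^k$
exactly when $Pv_0=0$ and $v_{j-1}=-f^{-1}Pv_j$ for $0<j<k$. So
$u\mapsto v_{k-1}$ identifies the space of such $u$ with
$\ker(f^{-1}P)^k$, which has dimension $\sum_i\min(k,k_i)$. By the unique
solvability of \eqref{grushin} modulo $s^k$, the map
$u\mapsto(\langle u,w_i^*\rangle)_i$ identifies the same space with the
kernel of $E_f(s)$ on $(\R[s]/s^k)^d$. The dimensions of these kernels, for
all $k$, determine the Smith normal form. The last formula follows from
Theorem \ref{known}(i) and Lemma \ref{first}, applied to $X/f$.
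\end{proof}

In Section 4 we will prescribe $E_f$. For this we need to know how the flow
transports distributions past a closed orbit.

\section{Long passages near a closed orbit}

By a {\it tube} around a primitive closed orbit $\gamma$ we mean an
embedded solid torus with positively oriented coordinates
$(\xi,\eta,t)\in[-4,4]^2\times\R/\ZZ$, in which $\gamma=\{\xi=\eta=0\}$ and
\begin{equation}
X=\xi\partial_\xi-\eta\partial_\eta+a(\xi\eta)\partial_t.
\label{model}
\end{equation}
Here $a$ is smooth and positive. The period of $\gamma$ is $\ell=1/a(0)$.

\begin{lem}
\label{tubes}
After a time change, any finite set of primitive closed orbits has disjoint
tubes. For the geodesic flow of a closed oriented hyperbolic surface, no
time change is needed.
\end{lem}

\begin{proof}
The Poincar\'e map of $\gamma$ preserves an area form and has positive
eigenvalues $\mu,\mu^{-1}$ with $\mu>1$. By Birkhoff's formal normal form
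(see \cite{M}) and Borel's lemma, it is formally conjugate to
$$(\xi,\eta)\mapsto(e^{1/a(\xi\eta)}\xi,\ e^{-1/a(\xi\eta)}\eta)$$
for a smooth $a>0$. Formally conjugate germs of diffeomorphisms at a
hyperbolic fixed point are smoothly conjugate, by the theorem of Sternberg
and Chen (\cite{C}; \cite{KH}, Section 6.6). The displayed map is the
Poincar\'e map of \eqref{model}. Hence there are coordinates near $\gamma$
in which $X$ is a positive multiple of \eqref{model}. We shrink the
neighbourhoods, extend the multipliers to a positive function on $M$, and
rescale $\xi$ and $\eta$. If necessary we replace $\xi$ by $-\xi$ to correct
the orientation.

For a hyperbolic surface, $M=\Gamma\backslash\mathrm{PSL}_2(\R)$, and the
flow is right multiplication by $a_\tau=\diag(e^{\tau/2},e^{-\tau/2})$. If
$\gamma$ passes through $\Gamma g_0$, the coordinates
$$(\xi,\eta,t)\mapsto\Gamma g_0\,a_{\ell t}
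\begin{pmatrix}1&0\\ \xi&1\end{pmatrix}
\begin{pmatrix}1&\eta\\ 0&1\end{pmatrix}$$
give \eqref{model} near $\gamma$, with $a=1/\ell$.
\end{proof}

Fix a tube. For $m\in C_c^\infty(\R^2)$ supported in $[1,2]^2$ and
$\tau\ge0$, we define $A_\tau(m):\D\to\D$ by
$$A_\tau(m)v=m(\xi,e^\tau\eta)\,\varphi_{-\tau}^*v,$$
extended by zero outside the tube. This operator carries $v$ from the
entrance $1\le\eta\le2$ to the exit $1\le\xi\le2$, along orbit segments
that stay in the tube. We also fix $\beta\in C_c^\infty((1,2))$ with
$\int\beta(x)\,dx/x=1$, and we put $m_0(\xi,\eta)=\beta(\xi)\beta(\eta)$.

\begin{lem}
\label{passage}
\leavevmode
\begin{enumerate}
\item[(i)] If $v$ ranges over a bounded subset of $\D$, $m$ over a
$C^\infty$-bounded set and $\tau$ over $[0,\infty)$, then $A_\tau(m)v$
ranges over a bounded subset of $\D$.
\item[(ii)] Let $u\in\D$ and $u^*\in\D_*$ be closed. Then
$$\langle A_\tau(m_0)u,u^*\rangle=c(\tau)+o(1)\qquad(\tau\to\infty),$$
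where $c$ is continuous and $\ell$-periodic, with mean value
$\ell^{-1}\int_\gamma[u]\int_\gamma[u^*]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(\kappa,p,q)$ be the Fourier variables dual to $(\xi,\eta,t)$, and
write $\Gamma_C=\{|(\kappa,q)|\le C|p|\}$. We call a family of
distributions on $\R^2\times\R/\ZZ$ {\it admissible} if their supports lie
in one compact set and their Fourier transforms are, uniformly, of
polynomial growth and rapidly decreasing outside some $\Gamma_C$. For forms
we ask this of the coefficients.

Along the orbit segments in question,
$\varphi_{-\tau}=Q_\tau\circ S_\tau\circ D_\tau$, where
\begin{gather*}
D_\tau(\xi,\eta,t)=(\xi,e^\tau\eta,t),\qquad
Q_\tau(\xi,\eta,t)=(e^{-\tau}\xi,\eta,t),\\
S_\tau(\xi,\eta,t)=(\xi,\eta,t-\sigma_\tau),\qquad
\sigma_\tau=\tau\,a(e^{-\tau}\xi\eta).
\end{gather*}
Thus $A_\tau(m)v=D_\tau^*(m\,S_\tau^*Q_\tau^*v)$. We treat the three maps in
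turn, for large $\tau$.

On the weak stable manifold $\{\xi=0\}$, a covector that annihilates $X$
and has $p=0$ is a multiple of $d\xi$, so it lies in $E_s^*$. Hence
$p\neq0$ on $E_u^*\setminus0$ there. Since $E_u^*$ is continuous, the family
$\vartheta v$ is admissible for a cutoff $\vartheta$ that equals $1$ near
$\{\xi=0,\ 1\le\eta\le2\}$ and is supported close to this set. For large
$\tau$ we may replace $v$ by $\vartheta v$. Let $y$ be one of its
coefficients, and let $\chi\in C_c^\infty(\R)$ equal $1$ on $[1,2]$. For
$0\le\varepsilon\le1$, the Fourier transform of
$\chi(\xi)y(\varepsilon\xi,\eta,t)$ is
\begin{equation}
\frac1{2\pi}\int\hat\chi(\kappa-\varepsilon\kappa')\,
\hat y(\kappa',p,q)\,d\kappa'.
\label{fourier}
\end{equation}
The integral $\int|\hat y|\,d\kappa'$ is bounded by a power of $1+|p|$, so
\eqref{fourier} has polynomial growth. Suppose that
$|(\kappa,q)|\ge4C|p|$. Where $|(\kappa',q)|\ge\frac12|(\kappa,q)|$, the
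factor $\hat y$ decreases rapidly. Elsewhere
$|\kappa-\varepsilon\kappa'|\ge\frac12|(\kappa,q)|$, and the factor
$\hat\chi$ decreases rapidly. So the family $\chi\,Q_\tau^*(\vartheta v)$
is admissible. By dominated convergence, \eqref{fourier} is also continuous
at $\varepsilon=0$, where it gives the restriction of $y$ to $\{\xi=0\}$.

The operator $mS_\tau^*$ multiplies the $q$-th Fourier mode in $t$ by
$me^{-iq\sigma_\tau}$, and it mixes the coefficients of a form by
$C^\infty$-bounded functions. Now $d\sigma_\tau\to0$ in $C^\infty$. Given
$\delta>0$, integration by parts shows that for large $\tau$ the Fourier
transform of $me^{-iq\sigma_\tau}$ in $(\xi,\eta)$ is bounded, and
decreases rapidly on $|(\kappa,p)|\ge\delta|q|$, uniformly. If the given
cone is $\Gamma_{C'}$ and $\delta(1+C')<\frac12$, convolution with this
function preserves polynomial growth and gives rapid decrease outside
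$\Gamma_{2C'}$. Hence the forms
$$y_\tau=m\,S_\tau^*Q_\tau^*v
=y_{\tau,1}\,d\xi+y_{\tau,2}\,d\eta+y_{\tau,3}\,dt$$
form an admissible family.

The coefficients of $D_\tau^*y_\tau$ have the Fourier transforms
\begin{equation}
e^{-\tau}\hat y_{\tau,1}(\kappa,e^{-\tau}p,q),\quad
\hat y_{\tau,2}(\kappa,e^{-\tau}p,q),\quad
e^{-\tau}\hat y_{\tau,3}(\kappa,e^{-\tau}p,q).
\label{last}
\end{equation}
These have uniform polynomial growth. For each $\delta>0$ they decrease
rapidly outside $\Gamma_\delta$, uniformly for $\tau\ge\tau(\delta)$. The
supports shrink to $\{\eta=0,\ 1\le\xi\le2\}$, where $E_u^*=\R\,d\eta$. It
follows that each defining seminorm of $\D$ is bounded on $A_\tau(m)v$ for
large $\tau$. On a compact range of $\tau$ it is bounded because the flow
preserves $E_u^*$. This proves (i).

For (ii), write $u=U_1d\xi+U_2d\eta+U_3dt$ and
$u^*=U_1^*d\xi+U_2^*d\eta+U_3^*dt$. Let $\tau\to\infty$ along a sequence
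with $\tau/\ell\to\theta$ in $\R/\ZZ$. By \eqref{fourier} and \eqref{last},
$A_\tau(m_0)u$ converges as a distribution to
$$\beta(\xi)\,I(t-\theta)\,\delta_0(\eta)\,d\eta,\qquad
I(t)=\int\beta(\eta)\,U_2(0,\eta,t)\,d\eta.$$
Here $\delta_0$ is the Dirac mass, and $I$ is smooth by admissibility. By
(i) the convergence takes place in $\D$, so we may pair with $u^*$. Using
$\alpha=dt/a$ in the tube, we obtain the asymptotic formula with
$$c(\tau)=-\ell\iint\beta(\xi)\,I(t-\tau/\ell)\,U_1^*(\xi,0,t)\,d\xi\,dt.$$

It remains to find the mean of $c$. The form $u$ is a smooth closed form
plus $dF$ with $F\in\D^0$, so $\int U_3(0,\eta,t)\,dt=\int_\gamma[u]$. On
$\{\xi=0\}$ the condition $\iota_Xu=0$ reads $U_2=U_3/(\ell\eta)$. Hence
$\int I\,dt=\ell^{-1}\int_\gamma[u]$. In the same way
$U_1^*=-U_3^*/(\ell\xi)$ on $\{\eta=0\}$, and
$$\iint\beta(\xi)\,U_1^*(\xi,0,t)\,d\xi\,dt=-\ell^{-1}\int_\gamma[u^*].$$
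The mean of $c$ is $-\ell$ times the product of these two numbers.
\end{proof}

We now change the speed of the flow inside the tube. Fix
$\chi_0\in C_c^\infty((\frac12,2))$ with $\chi_0(1/x)=\chi_0(x)$ and
$\int\chi_0(x)\,dx/x=2$. For $h\in C_c^\infty((0,\frac14))$, put
\begin{equation}
\psi=h(\xi\eta)\,\chi_0(\xi/\eta)\quad\text{where }\xi,\eta>0,
\label{psi}
\end{equation}
and $\psi=0$ elsewhere on $M$. The product $\xi\eta$ is constant during a
passage through the tube, and $X\log(\xi/\eta)=2$. So the integral of
$\psi$ over a passage with $\xi,\eta>0$ is $h(\xi\eta)$. We attach to $h$
the formal series of operators
\begin{equation}
K(s)=\int_0^\infty
A_\tau\Big(m_0\cdot\big(e^{-s\,h(e^{-\tau}\xi\eta)}-1\big)\Big)\,
e^{-s\tau}\,d\tau.
\label{K}
\end{equation}
The integrand has compact support in $\tau$, and $K(0)=0$. If there are
several disjoint tubes, each with its own $h$, then $\psi$ and $K(s)$
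denote the sums of these expressions, and $Z$ denotes the union of the
tubes.

\begin{lem}
\label{delay}
Let $u\in\D[[s]]$, and suppose that $(P+s+s\psi)u$ vanishes in the interior
of $Z$. Then there is $v\in\D[[s]]$, equal to $u$ outside $Z$, such that
$$(P+s-K(s))v=(P+s+s\psi)u.$$
\end{lem}

\begin{proof}
We work in the part $W=\{0<\xi,\eta<3\}$ of one tube. Let $\Psi$ be the
integral of $\psi$ over the backward orbit segment in $W$, and let
$\rho(\xi)=\int_0^\xi\beta(x)\,dx/x$. Then $X\Psi=\psi$ and
$X\rho=\beta(\xi)$. Writing $h$ for $h(\xi\eta)$, we put
$$y=e^{s\Psi}u,\qquad v=\big(1+\rho(\xi)(e^{-sh}-1)\big)\,y.$$
We have $v=u$ where $h=0$. Where $h\ne0$ and $\eta\ge1$, we have
$\Psi=\rho=0$, so $v=y=u$. Where $\xi\ge2$, we have $\Psi=h$ and $\rho=1$,
so again $v=u$. Thus $v$ is obtained from $u$ by multiplying by a series of
smooth functions that equals $1$ outside a compact subset of $W$. We extend
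$v$ by $u$.

In $W$ we have $(P+s)y=0$, and therefore
$$(P+s)v=\beta(\xi)(e^{-sh}-1)\,y.$$
Also $e^{-s\tau}\varphi_{-\tau}^*y=y$ along orbit segments in $W$, and
$v=y$ at the entrance. Since $\int\beta(e^\tau\eta)\,d\tau=1$, formula
\eqref{K} gives $K(s)v=\beta(\xi)(e^{-sh}-1)y$. So both sides of the
asserted identity vanish in $W$. Outside a compact subset of the sets $W$,
we have $v=u$, $\psi=0$ and $K(s)v=0$.
\end{proof}

\section{The classification of the orders of vanishing}

Suppose that the primitive closed orbits $\gamma_1,\dots,\gamma_r$ have
disjoint tubes, with union $Z$. Let $\ell_\nu$ be the period of
$\gamma_\nu$, and let $\pi_\nu\in\R^d$ be the column vector with entries
$\int_{\gamma_\nu}[u_i]$. Let $G$ be the matrix with entries
$G_{ij}=\langle u_j,u_i^*\rangle$.

For $b\in C_c^\infty((1,2))$ we set
$$\tilde b(z)=\int b(\sigma)e^{-z\sigma}\,d\sigma\in\R[[z]].$$
The moments of $b$ are linearly independent functionals. So for each $N$ we
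can fix an $N$-dimensional space $\B_N\subset C_c^\infty((1,2))$ on which
$b\mapsto\tilde b\bmod z^N$ is an isomorphism.

Given $b=(b_1,\dots,b_r)$ and an integer $n\ge2$, we use in the $\nu$-th
tube the function
$$h_\nu(x)=\frac1n\,b_\nu\Big(\frac{-\log x}{n}\Big).$$
With $\psi$ as in \eqref{psi}, we set $f_{n,b}=1+\psi$. If $b$ stays in a
bounded subset of $\B_N^r$, then
\begin{equation}
\sup|f_{n,b}-1|=O(1/n).
\label{small}
\end{equation}
In particular $f_{n,b}>0$ for large $n$. Finally, put
$$F_{n,b}(z)=\frac nz\,E_{f_{n,b}}\Big(\frac zn\Big).$$
This is a matrix over $\R[[z]]$. By \eqref{grushin}, each of its
coefficients is a polynomial function of $b\in\B_N^r$.

\begin{prop}
\label{limit}
As $n\to\infty$,
$$F_{n,b}(z)\longrightarrow
G+\sum_{\nu=1}^r\frac{\tilde b_\nu(z)}{\ell_\nu}\,\pi_\nu\pi_\nu^{T}$$
coefficient by coefficient, uniformly on bounded subsets of $\B_N^r$.
\end{prop}

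\begin{proof}
All estimates below are uniform on bounded sets of $b$. We first examine
the operators $\K_n(z)=nK(z/n)$.

\begin{lem}
\label{scaled}
Each coefficient of $\K_n(z)$ maps any bounded subset of $\D$ into a
bounded set independent of $n$. Moreover, coefficient by coefficient,
$$\langle\K_n(z)u_j,u_i^*\rangle\longrightarrow
-z\sum_\nu\frac{\tilde b_\nu(z)}{\ell_\nu}\,(\pi_\nu\pi_\nu^T)_{ij}.$$
\end{lem}

\begin{proof}
By \eqref{K}, the contribution of the $\nu$-th tube is
$\frac1n\int_n^{2n+2}A_\tau(m_{n,\tau})\,d\tau$, where
$$m_{n,\tau}=m_0\,e^{-z\tau/n}\,n^2\left(\exp\Big(-\frac z{n^2}\,
b_\nu\Big(\frac{\tau-\log\xi\eta}{n}\Big)\Big)-1\right).$$
For each coefficient of this series in $z$, we have
$$m_{n,\tau}=-z\,e^{-z\tau/n}\,b_\nu(\tau/n)\,m_0+O(1/n)
\quad\text{in }C^\infty,$$
uniformly for $n\le\tau\le2n+2$. The first assertion now follows from Lemma
\ref{passage}(i). That lemma also shows that the term $O(1/n)$ does not
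contribute to the limit. By Lemma \ref{passage}(ii), what remains is
$$-z\int b_\nu(\sigma)\,e^{-z\sigma}\,c(n\sigma)\,d\sigma+o(1).$$
As $n\to\infty$, the function $c(n\sigma)$ converges weakly to the mean
value of $c$. Since $[u_i]=[u_i^*]$, this mean value is
$(\pi_\nu\pi_\nu^T)_{ij}/\ell_\nu$.
\end{proof}

Let $(u,e)$ solve \eqref{grushin} with $f=f_{n,b}$ and with $c$ the $j$-th
standard basis vector. The forms $w_i,w_i^*$ are supported outside $Z$, so
Lemma \ref{delay} applies. Substituting $s=z/n$, we get $v\in\D[[z]]$ with
\begin{equation}
Pv=\frac1n\big(\K_n(z)-z\big)v+\sum_ie_i(z/n)\,w_i,\qquad
\langle v,w_i^*\rangle=\delta_{ij}.
\label{main}
\end{equation}
The series $\K_n(z)-z$ has no constant term. So the constant term of $v$ is
$u_j$, and each later coefficient of $v$ is obtained from the earlier ones
by solving \eqref{grushin0} with $c=0$. By Lemma \ref{scaled} and
induction, every coefficient of $n(v-u_j)$ stays in a bounded subset of
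$\D$. We now pair \eqref{main} with $u_i^*$ and use Lemma \ref{scaled} once
more. This gives
$$n\,e_i(z/n)=z\langle v,u_i^*\rangle-\langle\K_n(z)v,u_i^*\rangle
=zG_{ij}-\langle\K_n(z)u_j,u_i^*\rangle+O(1/n).$$
The left side is the $(i,j)$ entry of $zF_{n,b}(z)$, and the proposition
follows.
\end{proof}

To pass from the limit to exact identities, we use the following
observation.

\begin{lem}
\label{brouwer}
Let $\Phi_n:\R^m\to\R^m$ be continuous maps that converge locally uniformly
to an affine isomorphism $\Phi$. For each $y\in\R^m$ and all large $n$,
there is $x_n$ with $\Phi_n(x_n)=y$ and $|x_n-\Phi^{-1}(y)|\le1$.
\end{lem}

\begin{proof}
Let $L$ be the linear part of $\Phi$. For large $n$, the map
$x\mapsto x-L^{-1}(\Phi_n(x)-y)$ sends the closed unit ball about
$\Phi^{-1}(y)$ into itself. It has a fixed point by Brouwer's theorem.
\end{proof}

We can now determine the orders of vanishing.

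\begin{thm}
\label{orders}
Let $X$ be a smooth volume-preserving Anosov vector field on a closed,
connected, oriented $3$-manifold $M$, with orientable stable and unstable
bundles, and assume \eqref{hyp}. Let $d=b_1(M)$ if $\omega$ is exact, and
$d=b_1(M)-1$ otherwise. If $d\ge1$, then
$$\big\{\ord_{s=0}\zeta_{X/f}:\ f\in C^\infty(M),\ f>0\big\}
=\{d-2,\ d-1,\ d,\ \dots\}.$$
If $d=0$, the order is $-2$ for every time change.
\end{thm}

\begin{proof}
By Theorem \ref{known}(i) and Lemma \ref{first}, the order is always at
least $d-2$, with equality if $d=0$. Let $d\ge1$ and $N\ge0$. We construct
a time change with order $d-2+N$.

The closed orbits span $H_1(M,\R)$. Indeed, suppose that a closed form
$\theta$ has zero period on all of them. By the smooth Liv\v sic theorem
(\cite{LMM}), $\theta(X)=XF$ for a smooth function $F$. Then $\theta-dF$ is
a smooth invariant $1$-form that vanishes on $X$. By invariance it also
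vanishes on $E_s$ and $E_u$, so $\theta=dF$.

We can therefore choose primitive closed orbits $\gamma_1,\dots,\gamma_d$
for which $\pi_1,\dots,\pi_d$ is a basis of $\R^d$. Replacing $X$ by a time
change, we may assume by Lemma \ref{tubes} that they have disjoint tubes.
The polynomial
$$\Delta(x_1,\dots,x_d)=
\det\Big(G+\sum_\nu\frac{x_\nu}{\ell_\nu}\,\pi_\nu\pi_\nu^T\Big)$$
has degree at most one in each variable, and its coefficient of
$x_1\cdots x_d$ is not zero. So we can fix $b_2,\dots,b_d\in\B_{N+1}$ such
that
$$\Delta(x_1,\tilde b_2(z),\dots,\tilde b_d(z))=R_0(z)+R_1(z)x_1,
\qquad R_1(0)\ne0.$$
By Proposition \ref{limit}, the maps
$$\B_{N+1}\to\R[z]/z^{N+1},\qquad b_1\mapsto\det F_{n,b}(z),$$
converge locally uniformly to the affine isomorphism
$b_1\mapsto R_0+R_1\tilde b_1$. By Lemma \ref{brouwer} and \eqref{small},
there are $n$ and $b_1$ such that $f=f_{n,b}$ is positive and
$$\det F_{n,b}(z)\equiv z^N\bmod z^{N+1}.$$
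Then $\det E_f(s)$ vanishes to order exactly $d+N$, and Proposition
\ref{reduction} completes the proof.
\end{proof}

\begin{cor}
Suppose that a closed, connected, oriented $3$-manifold $M$ with
$b_1(M)\ge2$ carries a smooth volume-preserving Anosov flow with orientable
stable and unstable bundles. Then every integer $\ge b_1(M)-3$ is the order
at zero of the Ruelle zeta function of such a flow on $M$.
\end{cor}

\begin{proof}
Since $b_2(M)>0$, we can make $\omega$ non-exact by adding a small closed
$2$-form. The corresponding vector field preserves $\Omega$, and it is
still Anosov with orientable bundles. Theorem \ref{orders} applies to it
with $d=b_1(M)-1\ge1$.
\end{proof}

For geodesic flows the symmetry under reversal of time lets us prescribe
the whole matrix $E_f$ to any order, and not only its determinant.

\begin{thm}
\label{jordan}
Let $X$ generate the geodesic flow on the unit tangent bundle $M$ of a
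closed, connected, oriented hyperbolic surface $\Sigma$ of genus $g$, and
let $J(x,v)=(x,-v)$. Let $k_1,\dots,k_{2g}$ be positive integers and let
$\varepsilon>0$. There is a smooth positive function $f$ on $M$, with
$f\circ J=f$ and $\sup|f-1|<\varepsilon$, such that the Lie derivative
along $X/f$ has Jordan blocks of sizes exactly $k_1,\dots,k_{2g}$ on its
generalized kernel in $\D$. In particular,
$$\ord_{s=0}\zeta_{X/f}=k_1+\dots+k_{2g}-2.$$
\end{thm}

\begin{proof}
Here $V=H^1(M,\R)\cong H^1(\Sigma,\R)$ and $d=2g$. We take for $\alpha$ the
contact form. The involution $J$ is isotopic to the identity. It reverses
$X$ and $\alpha$, and it exchanges $\D$ and $\D_*$. Hence
$$(u,v)=\langle u,J^*v\rangle$$
is a symmetric bilinear form on $\D$. The operator $P+sf$ is symmetric for
this form whenever $f\circ J=f$.

Let $\epsilon_1,\dots,\epsilon_d$ be a basis of $H_1(\Sigma,\ZZ)$. Choose
closed orbits $\gamma_\nu$, $1\le\nu\le d(d+1)/2$, that project to closed
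geodesics in the classes $\epsilon_i$ and $\epsilon_i+\epsilon_j$ ($i<j$).
They are primitive, and the matrices $\pi_\nu\pi_\nu^T$ form a basis of the
symmetric $d\times d$ matrices. The reversed orbit $J\gamma_\nu$ has period
vector $-\pi_\nu$, so the orbits $\gamma_\nu$ and $J\gamma_\nu$ are all
distinct.

By Lemma \ref{tubes} we can choose small tubes around the $\gamma_\nu$.
Their images under $J$, with the coordinates
$(\eta\circ J,\ \xi\circ J,\ -t\circ J)$, are tubes around the
$J\gamma_\nu$, and we may assume that all these tubes are disjoint. We use
the same function $b_\nu$ for $\gamma_\nu$ and for $J\gamma_\nu$. Since
$\chi_0(1/x)=\chi_0(x)$, the function $f=f_{n,b}$ is $J$-invariant.

We may take $u_i^*=J^*u_i$ and $w_i^*=J^*w_i$. If $u$ and $u'$ solve
\eqref{grushin} with data $c$ and $c'$, then
$$((P+sf)u,u')=(c')^TE_f(s)\,c.$$
The left side is symmetric in $u$ and $u'$. So $E_f$ and $F_{n,b}$ are
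symmetric matrices.

Let $N=\max k_i$ and $b_\nu\in\B_N$. By Proposition \ref{limit}, the maps
$b\mapsto F_{n,b}(z)\bmod z^N$ converge locally uniformly to
$$b\mapsto G+2\sum_\nu\frac{\tilde b_\nu(z)}{\ell_\nu}\,\pi_\nu\pi_\nu^T
\bmod z^N.$$
This is an affine isomorphism onto the symmetric matrices over
$\R[z]/z^N$. By Lemma \ref{brouwer}, for each large $n$ there is a $b$, in
a fixed bounded set, with
$$F_{n,b}(z)\equiv\diag(z^{k_1-1},\dots,z^{k_d-1})\bmod z^N.$$
Since $N>k_i-1$ for all $i$, the matrix $F_{n,b}$ is this diagonal matrix
times an invertible one. Thus $E_f(s)$ has Smith normal form
$\diag(s^{k_1},\dots,s^{k_d})$. The theorem follows from Proposition
\ref{reduction} and \eqref{small}.
\end{proof}

The number of Jordan blocks is $2g$ for every time change, by Lemma
\ref{first}. So Theorem \ref{jordan} realizes all the Jordan forms that
could occur. Our argument does not cover flows with $\omega$ exact and
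helicity zero, for which some resonant $1$-forms are not closed. It also
says nothing about whether the order is bounded on rational homology
spheres.

\end{document}
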